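\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\prt}{\,\widehat{\otimes}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Projectivity of Fourier--Stieltjes algebras]{Operator projectivity of Fourier--Stieltjes algebras and other modules over $A(G)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Fourier--Stieltjes algebra $B(G)$ of a locally compact group is operator projective over the Fourier algebra $A(G)$ if and only if the conjugation action of $G$ on itself is topologically mixing. Some non-compact groups have this property, and we determine their structure. We also show that $C^*(G)$, $C^*_r(G)$, $C^*_\delta(G)$, $UCB(\widehat G)$ and $L^p(G)$ $(1<p<\infty)$ are operator projective exactly for discrete amenable groups, and that $VN(G)$, $L^\infty(G)$, $A(G)^{**}$ and $UCB(\widehat G)^*$ are operator projective exactly for finite groups. This answers three questions of Forrest, Lee and Samei.
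\end{abstract}

\maketitle

\section{Introduction}

Johnson's theorem \cite{John} that $L^1(G)$ is amenable precisely for amenable $G$ began a long effort to translate homological properties of the algebras of harmonic analysis into properties of groups. Dales and Polyakov \cite{DP} carried this out for the standard modules over $L^1(G)$. On the dual side, Ruan \cite{Ru} showed that the Fourier algebra $A(G)$ obeys the analogue of Johnson's theorem once its operator space structure is taken into account.

Forrest, Lee and Samei \cite{FLS} asked which of the standard $A(G)$-modules are operator projective. For $C^*_r(G)$, $UCB(\widehat G)$ and $L^p(G)$, $1<p<\infty$, they proved that it is sufficient for $G$ to be discrete and amenable, and necessary for $G$ to be discrete without a free subgroup of rank two. For $VN(G)$, $A(G)^{**}$ and $UCB(\widehat G)^*$ they showed that $G$ must be discrete without infinite amenable subgroups. The cases of $C^*(\mathbb F_2)$, and of $L^\infty(G)$ for non-discrete $G$, are their questions Q2 and Q3. For $B(G)$, duality suggests that projectivity should mean compactness. They proved that $B(G)$ is operator projective if and only if $G$ is compact or $\dim B(G)/A(G)=1$, and excluded the second possibility for [IN], maximally almost periodic, connected and Lie groups. Their question Q1 asks whether it ever occurs.

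Later work has concentrated on two other modules from \cite{FLS}. Daws \cite{Daws} answered question Q4, on $L^p(VN(G))$ for non-discrete $G$, and Crann and Tanko \cite{CT} showed that $A(G)$ is operator projective with constant one exactly for [IN]-groups. We do not treat these two modules here. For every other module of \cite{FLS} whose status was left incomplete, we give a necessary and sufficient condition on the group.

Our main result, Theorem \ref{T:main}, says that $B(G)$ is operator projective if and only if, for all non-empty open sets $V,W\subseteq G$,
\[
gVg^{-1}\cap W\neq\emptyset\quad\text{for all $g$ outside a compact set.}
\]
A non-compact group has this property if and only if it is minimally almost periodic, its proper open subgroups are compact, and its compact normal subgroups have dense union. Such groups exist, so the answer to Q1 is yes and the expected dual of the Dales--Polyakov theorem is false. We also find all groups for which $A(G)$ has finite codimension in $B(G)$. Theorems \ref{T:amenable} and \ref{T:finite} deal with the other modules and answer Q2 and Q3 in the negative.

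The group that we use for Q1 is not new. It is a quotient of the stabilizer of the horocycles of a tree, whose irreducible representations were classified by Nebbia \cite{Ne}. Related examples are the non-compact groups with operator amenable $B(G)$ of Runde and Spronk \cite{RS}, and the locally compact group with a dense conjugacy class of Akin, Glasner and Weiss \cite{AGW}. The substance of Theorem \ref{T:main} is the necessity of the conditions. One step in its proof, Proposition \ref{P:normal}, depends on the classification of finite simple groups. Section \ref{S:other} does not.

\section{Preliminaries}

Throughout, $G$ is a locally compact group, $|E|$ is the Haar measure of $E\subseteq G$, and $\lambda$ is the left regular representation. Representations of locally compact groups are continuous and unitary. The group $G$ is \emph{minimally almost periodic} if it acts trivially in every finite-dimensional representation.

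We use the following facts from \cite{Ey,Ars}. The algebras $A(G)\subseteq B_r(G)=C^*_r(G)^*$ are closed ideals of $B(G)=C^*(G)^*$, and $1\in B_r(G)$ if and only if $G$ is amenable. Compactly supported elements of $B(G)$ belong to $A(G)$. A positive definite element of $A(G)$ has the form $\la\lambda(\cdot)\xi,\xi\ra$. Finally, $A(G)$ has a complement in $B_r(G)$ which is invariant under left and right translations. We also use the Kakutani--Kodaira theorem: in a $\sigma$-compact group, any countable intersection of neighbourhoods of $e$ contains a compact normal subgroup with second countable quotient.

The modules are those of \cite{FLS}. The algebra $A(G)$ acts by pointwise multiplication on $B(G)$, on $B_r(G)$ and on $L^p(G)=[L^\infty(G),L^1(G)]_{1/p}$. The action on $L^1(G)$ extends to $C^*(G)$ and $C^*_r(G)$. The dual module $VN(G)=A(G)^*$ has the submodules
\[
UCB(\widehat G)=\overline{\mathrm{span}}\,A(G)\cdot VN(G),\qquad C^*_\delta(G)=\overline{\mathrm{span}}\,\lambda(G),
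\]
both of which equal $C^*_r(G)$ when $G$ is discrete. The spaces $A(G)^{**}$ and $UCB(\widehat G)^*$ carry the dual actions.

Let $A(G)_+$ be the unitization of $A(G)$, and let $\widehat\otimes$ be the operator space projective tensor product. By \cite{W}, a completely bounded module $X$ is \emph{operator projective} if and only if the multiplication $A(G)_+\prt X\to X$ has a right inverse
\[
\rho:X\longrightarrow A(G)_+\prt X
\]
which is a completely bounded module map. The module is \emph{essential} if $A(G)\cdot X$ spans a dense subspace. For discrete amenable $G$, every essential module is operator projective \cite[Theorem 3.4]{FLS}, because $A(G)$ is then operator biprojective and has a bounded approximate identity.

We need two results on reduced cohomology of second countable groups. If $G$ is compactly generated and lacks property (T), then $\overline H^1(G,\pi)\neq0$ for some irreducible $\pi$ (Shalom \cite{Sh}). If $G$ is non-compact, amenable and unimodular, then $\overline H^1(G,\lambda)=0$ (Kyed, Petersen and Vaes \cite[Theorem C and the remarks following it]{KPV}).

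A finite group $F$ is \emph{almost simple with socle} $T$ if $T$ is non-abelian simple and $T\leq F\leq\Aut T$. In that case every non-trivial subnormal subgroup of $F$ contains $T$, and $F/T$ is solvable. A \emph{component} of a finite group is a subnormal quasisimple subgroup, and $O_p$ denotes the largest normal $p$-subgroup.

\section{General obstructions to projectivity}

In this section $X$ is an operator projective module, with $\rho$ as above. For $s\in G$ let $\chi_s$ be the character of $A(G)_+$ given by evaluation at $s$, and let $\chi_\infty$ be the character with kernel $A(G)$. Put
\[
\rho_s=(\chi_s\otimes\id)\rho:X\to X .
\]
For each $x\in X$ the map $s\mapsto\rho_s(x)$ is norm continuous on the one-point compactification $G\cup\{\infty\}$, and $\rho_s(u\cdot x)=u(s)\rho_s(x)$ for $u\in A(G)$ and $s\in G$.

Our first obstruction uses an approximation property, as in \cite[Proposition 3.5 and Theorem 5.4]{FLS}.

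\begin{prop}\label{P:support}
Let $x\in X$ and let $E\subseteq G$ be compact and nowhere dense. Suppose that $u\cdot x=0$ whenever $u\in A(G)$ vanishes on a neighbourhood of $E$. Then $A(G)\cdot x=0$.
\end{prop}

\begin{proof}
For $s\notin E$ there is such a $u$ with $u(s)=1$, so $\rho_s(x)=0$. By continuity, $\rho_s(x)=0$ for all $s\in G$.

Let $H$ be an open almost connected subgroup and let $t\in G$. The ideal $J=1_{tH}A(G)$ is completely complemented in $A(G)$ and completely isometric to $A(H)$. The algebra $VN(H)$ is injective \cite{Pat}, hence semidiscrete, so $\id_J$ is a point-norm limit of finite rank complete contractions $\Theta_i$. Let $u\in J$ and $z=u\cdot\rho(x)\in J\prt X$. For $\phi\in X^*$, the function $(\id\otimes\phi)z$ is $s\mapsto u(s)\phi(\rho_s(x))=0$. Hence $(\Theta_i\otimes\id)z=0$ for all $i$. Thus $z=0$, and so $u\cdot x=0$. As $t$ varies, the ideals $J$ span a dense subspace of $A(G)$.
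\end{proof}

The next statement is a variant of \cite[Proposition 1.3]{DP}.

\begin{prop}\label{P:rank}
Let $G$ be non-compact. Suppose that for each $s\in G$ the space
\[
X^*_s=\{\phi\in X^*:\phi(u\cdot x)=u(s)\phi(x)\text{ for all }u\in A(G),\ x\in X\}
\]
has dimension at most one. Then $\overline{\mathrm{span}}\,A(G)\cdot X$ has codimension at most one in $X$.
\end{prop}

\begin{proof}
The adjoint of $\rho_s$ takes values in $X_s^*$, so $\rho_s$ has rank at most one. The same then holds for the pointwise limit $\rho_\infty$. If $\rho_\infty(x)=0$, then $\rho(x)\in A(G)\prt X$, and so $x\in\overline{\mathrm{span}}\,A(G)\cdot X$.
\end{proof}

\begin{prop}\label{P:mult}
Let $G$ be discrete, and suppose that $\delta_s\cdot X=\C e_s\neq0$ for each $s\in G$. Write $\delta_s\cdot x=\widehat x(s)e_s$. Let $f:G\to\C$ and $T\in CB(X,VN(G))$ satisfy $\la Tx,\delta_s\ra=f(s)\widehat x(s)$ for all $x$ and $s$. Then there is $\phi\in X^*$ with $\phi(e_s)=f(s)$ for all $s$ and $\|\phi\|\leq\|\rho\|\,\|T\|_{cb}$.
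\end{prop}

\begin{proof}
We have $\rho(e_s)=\delta_s\cdot\rho(e_s)=\delta_s\otimes y_s$, where $y_s=\rho_s(e_s)$. Applying the multiplication map gives $\widehat{y_s}(s)=1$. Regard $T$ as a functional on $A(G)\prt X$, extend it by zero on $1\otimes X$, and compose it with $\rho$. The result takes the value $\la Ty_s,\delta_s\ra=f(s)$ at $e_s$.
\end{proof}

\section{The modules $B(G)$ and $B_r(G)$}

Most of this section is devoted to the condition
\begin{equation}\tag{$*$}\label{star}
B(G)=A(G)+\C1 .
\end{equation}
It passes to open subgroups, by extending functions by zero. It passes to quotients by compact normal subgroups $N$, since $A(G/N)$ and $B(G/N)$ consist of the $N$-invariant functions in $A(G)$ and $B(G)$.

\subsection{Mixing groups}

\begin{defn}
We call $G$ \emph{mixing} if, for all non-empty open $V,W\subseteq G$, we have $gVg^{-1}\cap W\neq\emptyset$ for all $g$ outside a compact set.
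\end{defn}

Compact groups are mixing for trivial reasons.

\begin{ex}\label{E:example}
Give $\Omega=\bigoplus_{n\geq1}\mathbb Z/2$ the ultrametric $d(x,y)=\max\{n:x_n\neq y_n\}$ for $x\ne y$. Let $G$ be its isometry group, with the topology of pointwise convergence. The ball $\Omega_n$ of radius $n$ about $0$ is finite, so its stabilizer $K_n$ is compact and open. The groups $K_n$ increase strictly to $G$. Thus $G$ is locally compact and not compact.

To see that $G$ is mixing, take $a\in V$ and $b\in W$. Choose $n$ so that $a,b\in K_n$, every isometry agreeing with $a$ on $\Omega_n$ lies in $V$, and every isometry agreeing with $b$ on $\Omega_n$ lies in $W$. If $g\notin K_n$, the balls $\Omega_n$ and $g^{-1}\Omega_n$ are disjoint. Let $h$ equal $a$ on the first, $g^{-1}bg$ on the second, and the identity elsewhere. Then $h$ is an isometry, $h\in V$ and $ghg^{-1}\in W$.
\end{ex}

The vanishing of coefficients in the next proof is of the kind familiar from Ol'shanskii's work on groups acting on trees \cite{Ol}.

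\begin{prop}\label{P:mixing-star}
Every mixing group satisfies \eqref{star}.
\end{prop}

\begin{proof}
We first show that each compact symmetric neighbourhood $S$ of $e$ generates a compact subgroup $H$. Let $\ell$ be the word length on $H$ and $V$ the interior of $S$. Cover $S^4$ by finitely many sets $Vc_i$. For $g$ outside a compact set, $gVg^{-1}$ meets every $Vc_i$, and therefore $S^4g\subseteq V^2gV$. If such a $g$ lies in $H$, then $\ell(cg)\geq\ell(g)-3$ for all $c\in S^4$, which forces $\ell(g)\leq3$. Hence $H$ is compact.

Let $\pi$ be a non-zero representation without non-zero invariant vectors. By the first paragraph there are a compact open subgroup $K$, a non-trivial irreducible representation $\sigma$ of $K$, and an isometry $J$ intertwining $\sigma$ with $\pi|_K$. The operators $T_g=J^*\pi(g)J$ satisfy
\[
\sigma(gag^{-1})T_g=T_g\sigma(a)\qquad(a\in K\cap g^{-1}Kg).
\]
Now put $V=\{a\in K:\|\sigma(a)-1\|<\frac14\}$, and cover $K$ by finitely many sets $k_iV$ with $k_i\in K$. For $g$ outside a compact set there are $a_i\in V$ with $ga_ig^{-1}\in k_iV$. If $k\in k_iV$, then $\|\sigma(k)-\sigma(ga_ig^{-1})\|<\frac12$, so
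\[
\|\sigma(k)T_g-T_g\|\leq\tfrac34\|T_g\| .
\]
Since $\int_K\sigma(k)\,dk=0$, averaging over $k$ gives $T_g=0$.

So $\pi$ has a non-zero positive definite coefficient with compact support. This coefficient lies in $A(G)$, and the corresponding cyclic subrepresentation is contained in $\lambda$. By Zorn's lemma, $\pi$ is a direct sum of subrepresentations of $\lambda$, and all its coefficients lie in $A(G)$.
\end{proof}

\begin{prop}\label{P:structure-mixing}
Let $G$ be non-compact and minimally almost periodic. Suppose that its proper open subgroups are compact and that its compact normal subgroups have dense union. Then $G$ is mixing.
\end{prop}

\begin{proof}
A connected group has a largest compact normal subgroup, so $G$ is not connected. It therefore has a proper open subgroup $K_0$, which is compact. The compact normal subgroups $M$ form a directed family, and the groups $K_0M$ cover $G$. So it suffices to consider open sets $V,W$ inside one compact open subgroup $K$. Put
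\[
D_g=\{(gag^{-1},a):a\in K\cap g^{-1}Kg\}\leq K\times K .
\]
We show that the normalized Haar measure of $D_g$ converges weak$^*$ to that of $K\times K$ as $g\to\infty$. Then $D_g$ eventually meets $W\times V$, as required.

Let $\sigma,\sigma'$ be irreducible representations of $K$, not both trivial. By the Peter--Weyl theorem, it is enough to show that $\sigma$ and $\sigma'(g^{-1}\cdot\,g)$ are disjoint on $K\cap gKg^{-1}$ for $g$ outside a compact set. By symmetry we may assume that $\sigma$ is non-trivial.

Since $G$ has no non-trivial characters, $[G,G]$ is dense, and hence so is the union of the groups $[M,M]$. Choose $M$ such that $\sigma$ is non-trivial on $K\cap[M,M]$. This subgroup is normal in $K$, so it fixes no non-zero vector of $\sigma$. Let $\Sigma,\Sigma'\subseteq\widehat M$ be the finite sets of constituents of $\Ind_{M\cap K}^M\sigma$ and $\Ind_{M\cap K}^M\sigma'$. By Frobenius reciprocity, no $\mu\in\Sigma$ is one-dimensional.

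The stabilizer in $G$ of any $\mu\in\widehat M$ is open. If it equals $G$, then $G$ acts by conjugation on the finite-dimensional space of coefficients of $\mu$ in $L^2(M)$. This action must be trivial, so the coefficients are class functions and $\dim\mu=1$. Thus every $\mu\in\Sigma$ has compact stabilizer, and the set $\{g:g\Sigma'\cap\Sigma\neq\emptyset\}$ is compact. For $g$ outside this set, Mackey's intertwining formula in $M$ shows that $\sigma$ and $\sigma'(g^{-1}\cdot\,g)$ are disjoint on $M\cap K\cap gKg^{-1}$.
\end{proof}

\subsection{Consequences of finite codimension}

Weak$^*$-closedness of $A(G)$ in $B(G)$ was studied in \cite{BKLS}. The fact we need follows from a Perron--Frobenius argument.

\begin{lem}\label{L:closed}
If $B_r(G)=A(G)$, then $G$ is compact.
\end{lem}

\begin{proof}
Let $h\in C_c(G)$ be non-negative with $h(e)>0$. Put $f=h^**h$ and $r=\|\lambda(f)\|$, and let $H$ be the open subgroup generated by $V=\{f>0\}$. Some state of $C^*_r(G)$ takes the value $r$ at $\lambda(f)$. By hypothesis it is a vector state, so $r$ is an eigenvalue of $\lambda(f)$. Restricting an eigenvector to a right coset of $H$ and translating, we see that the eigenspace $\mathcal E$ in $L^2(H)$ is non-zero.

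The space $\mathcal E$ consists of continuous functions and is spanned by real ones. If $0\leq\xi\in\mathcal E$, then $\{\xi>0\}$ is invariant under left multiplication by $V$, so it is empty or equal to $H$. If $\xi\in\mathcal E$ is real, then $\la\lambda(f)|\xi|,|\xi|\ra\geq r\|\xi\|^2$, so $|\xi|\pm\xi\in\mathcal E$. Hence a non-zero real element of $\mathcal E$ has constant strict sign. No two such functions are orthogonal, so $\dim\mathcal E=1$.

The right regular representation of $H$ preserves $\mathcal E$, so it has a coefficient of constant modulus one. Thus $H$ is compact. Since $h$ was arbitrary, every compact subset of $G$ lies in a compact open subgroup. Hence $G$ is amenable and $1\in B_r(G)=A(G)$.
\end{proof}

The second half of the next proof follows \cite[Lemma 4.3]{FLS}.

\begin{lem}\label{L:codim}
Let $G$ be non-compact, with $\dim B_r(G)/A(G)=n<\infty$. Then $n\geq1$, $G$ is amenable, and $G$ has an open subgroup of index $n$ satisfying \eqref{star}.
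\end{lem}

\begin{proof}
Write $B_r(G)=A(G)\oplus S$ with $S$ translation invariant. By Lemma \ref{L:closed}, $S\neq0$. Being finite-dimensional, $S$ is the space of coefficients of a finite-dimensional representation $(\pi_{ij})$. As $B_r(G)$ is an ideal, it contains $1=\sum_j\pi_{1j}\overline{\pi_{1j}}$. So $G$ is amenable and $B(G)=A(G)\oplus S$.

No non-zero almost periodic function vanishes at infinity, so $S$ contains all almost periodic elements of $B(G)$. The Bohr compactification of $G$ is therefore a group $G/G_0$ of order $n$, and $S$ is the space of functions on $G/G_0$. Restriction to $G_0$ gives \eqref{star} for $G_0$.
\end{proof}

\begin{lem}\label{L:basic}
Let $G$ be a non-compact group satisfying \eqref{star}.
\begin{enumerate}
\item[(i)] Every non-trivial irreducible representation is contained in $\lambda$. The group is minimally almost periodic, unimodular and amenable.
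\item[(ii)] Proper open subgroups and proper closed normal subgroups are compact.
\item[(iii)] $G$ is the union of an increasing sequence of compact open subgroups.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{star}, each $u\in B(G)$ has a limit at infinity, and $u\in A(G)$ if the limit is zero.

(i) Let $\pi$ be irreducible and non-trivial. As $g\to\infty$, $\pi(g)$ converges weakly to an operator whose range consists of invariant vectors, hence to $0$. So the coefficients of $\pi$ lie in $A(G)$. Thus $\pi$ is infinite-dimensional and contained in $\lambda$. In particular, there is no non-zero continuous homomorphism $G\to\mathbb R$, so $G$ is unimodular. It is amenable by Lemma \ref{L:codim}.

(ii) Let $H$ be a non-compact closed subgroup. A function in $B(G)$ which is constant on each left coset of $H$ equals its limit at infinity. Apply this to $1_H$ if $H$ is open, and to the elements of $B(G/H)$ if $H$ is normal. In both cases $H=G$.

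(iii) Suppose that some compactly generated open subgroup is not compact. Passing to it, and then to a quotient by a compact normal subgroup, we may assume that $G$ is compactly generated and second countable. It is amenable and non-compact, so it lacks property (T). By Shalom's theorem, $\overline H^1(G,\pi)\neq0$ for some irreducible $\pi$. Since $\mathrm{Hom}(G,\C)=0$, this $\pi$ is non-trivial, and hence a direct summand of $\lambda$. This contradicts the theorem of Kyed, Petersen and Vaes.

So every compact set lies in a compact open subgroup, and there is a strictly increasing sequence of such subgroups. Its union is $G$ by (ii).
\end{proof}

\begin{lem}\label{L:cusp}
Let $G$ be a non-compact group satisfying \eqref{star}, and let $U$ be a compact open subgroup.
\begin{enumerate}
\item[(i)] There are a compact open subgroup $L\supseteq U$ and a representation $\tau$ of $L$, with a non-zero $U$-fixed vector, such that $\Ind_L^C\tau$ is irreducible for every compact open subgroup $C\supseteq L$.
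\item[(ii)] For every compact open subgroup $L\supseteq U$ there is a compact open subgroup $K\supseteq L$ such that each compact open subgroup containing $U$ either contains $L$ or is contained in $K$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(K_n)$ be a sequence as in Lemma \ref{L:basic}(iii).

(i) Suppose not. Start with a compact open $L_0\supsetneq U$ and a non-trivial irreducible constituent $\tau_0$ of $\ell^2(L_0/U)$. Given $L_n$ and $\tau_n$, choose a compact open $L_{n+1}\supseteq L_n\cup K_n$ such that $\Ind_{L_n}^{L_{n+1}}\tau_n$ is reducible. Let $\tau_{n+1}$ be an irreducible constituent of least dimension. Its restriction to $L_n$ contains $\tau_n$, and
\[
\frac{|L_{n+1}|}{\dim\tau_{n+1}}\geq2\,\frac{|L_n|}{\dim\tau_n}.
\]
The Hilbert space inductive limit $\pi$ of the $\tau_n$ is a non-trivial representation of $G$. It is irreducible, since an operator commuting with $\pi$ compresses to a scalar on the space of each $\tau_n$. So $\pi$ is contained in $\lambda$. As $G$ is unimodular, the coefficients of $\pi$ are square integrable \cite[Chapter 14]{Di}. But for a unit vector $\xi$ in the space of $\tau_0$, Schur orthogonality gives
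\[
\int_{L_n}|\la\pi(g)\xi,\xi\ra|^2\,dg=\frac{|L_n|}{\dim\tau_n}\longrightarrow\infty .
\]

(ii) Otherwise there are compact open subgroups $D_j\supseteq U$ with $L\not\subseteq D_j\not\subseteq K_j$. Only finitely many subgroups of each $K_n$ contain $U$. After passing to a subsequence, there is therefore an open subgroup $D$ such that, for each $n$, we have $D_j\cap K_n=D\cap K_n$ for large $j$. Since $L\not\subseteq D$, the group $D$ is compact.

Apply (i) to $D$ to obtain $L'$ and $\tau$. For $K_n\supseteq L'$, the dimension of the space of $D$-fixed vectors in $\Ind_{L'}^{K_n}\tau$ is the multiplicity of this irreducible representation in $\ell^2(K_n/D)$. It is thus at most
\[
[K_n:D]/[K_n:L']=[L':D].
\]
Hence there is $m$ such that all compactly supported $D$-fixed vectors of $\pi=\Ind_{L'}^G\tau$ are supported in $K_m$. Let $\xi\neq0$ be a $D$-fixed vector supported on $L'$. For large $j$ we have $D_j\cap L'=D$. Then $\sum_{d\in D_j/D}\pi(d)\xi$ is $D$-fixed and has support $D_jL'\not\subseteq K_m$, a contradiction.
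\end{proof}

\subsection{Existence of compact normal subgroups}

The next lemma collects what we need about large maximal subgroups of finite almost simple groups. Much more precise lists are given in \cite{AB}.

\begin{lem}\label{L:finite}
There is a constant $c$ with the following properties. Every non-abelian finite simple group $T$ with $|T|>c$ is alternating of degree at least $7$ or of Lie type. Moreover, let $F$ be almost simple with such a socle $T$, and let $P$ be a maximal subgroup of $F$ with $T\not\leq P$ and $|P|^2\geq|F|$.
\begin{enumerate}
\item[(i)] If $T=\Alt(\Omega)$, then $P$ is the stabilizer in $F$ of a subset of $\Omega$, or of a partition of $\Omega$ into blocks of equal size.
\item[(ii)] Let $T$ be of Lie type in characteristic $p$. Put $R=O_p(P\cap T)$, and let $E/R$ be the product of those components of $(P\cap T)/R$ whose simple quotients are of Lie type in characteristic $p$. Then every non-abelian composition factor of $P/E$ has order at most $c$.
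\end{enumerate}
\end{lem}

\begin{proof}
The first assertion is the classification of finite simple groups. Part (i) holds because a primitive group on $\Omega$ not containing $\Alt(\Omega)$ has order less than $4^{|\Omega|}$ \cite{PS}. For (ii), since $F/T$ is solvable, we need only consider $\Gamma=(P\cap T)/R$.

First let $T$ be classical, with natural module of large dimension $d$ over a field with $q$ elements. Then $|P|\geq q^{d^2/4-O(d)}$. By Liebeck's theorem \cite{Li}, either $P$ lies in one of Aschbacher's geometric classes $\mathcal C_1,\dots,\mathcal C_8$, or $|P|\leq\max\{q^{3d},(d+2)!\}$. The latter bound is too small. The geometric classes are described in \cite[Chapter 4]{KL}. Members of $\mathcal C_6$ and $\mathcal C_7$ have order $q^{O(d\log d)}$, and members of $\mathcal C_2$ with at least five summands have order at most $q^{d^2/5+O(d\log d)}$. These are also too small. For every other geometric subgroup, the last term of the derived series of $\Gamma$ is a central product of quasisimple classical groups in characteristic $p$. This proves (ii) when $d$ exceeds an absolute constant.

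In the remaining cases $T$ has bounded rank, so it embeds in $GL_n(\overline{\mathbb F}_p)$ with $n$ bounded. Acting on the sum of the composition factors, $\Gamma$ embeds there too, and $O_p(\Gamma)=1$. By the theorem of Larsen and Pink \cite[Theorem 0.2]{LP}, $\Gamma$ has normal subgroups $\Gamma_2\leq\Gamma_1$ such that $[\Gamma:\Gamma_1]$ is bounded in terms of $n$, the group $\Gamma_2$ is abelian of order prime to $p$, and $\Gamma_1/\Gamma_2$ is a direct product of simple groups of Lie type in characteristic $p$. Since $\Gamma$ permutes the weights of $\Gamma_2$, the centralizer of $\Gamma_2$ has index at most $n!$. So the preimage of any simple factor of order greater than $n!$ is a central extension of that factor, and its derived group is a component of $\Gamma$.
\end{proof}

\begin{prop}\label{P:normal}
A non-compact group $G$ satisfying \eqref{star} has a non-trivial compact normal subgroup.
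\end{prop}

\begin{proof}
Suppose not, and fix a compact open subgroup $U$. In this proof $C,K,L,P$ denote compact open subgroups containing $U$. ``For large $C$'' means for all $C$ containing some fixed compact set. Put
\[
N_C=\bigcap_{g\in C}gUg^{-1},\qquad F_C=C/N_C .
\]
The group $F_C$ is finite, and a bar will denote images in it. If $L\subseteq C$, then $N_C\subseteq N_L$, so there is a natural surjection $q_L:\overline L\to F_L$.

For fixed $K$, the groups $\bigcap_{g\in C}gKg^{-1}$ decrease to a compact normal subgroup of $G$, that is, to $\{e\}$. By compactness they eventually lie in $U$. Thus
\begin{equation}\label{E:core}
\text{for large $C$, no non-trivial normal subgroup of $F_C$ lies in $\overline K$.}
\end{equation}

\medskip
\emph{Step 1. Given $L$, for large $C$ every non-trivial normal subgroup $M$ of $F_C$ satisfies $q_L(M\cap\overline L)=F_L$.}

Apply Lemma \ref{L:cusp}(ii) to $N_L\subseteq L$ to obtain $K$. By \eqref{E:core}, the preimage of $M\overline{N_L}$ in $C$ is not contained in $K$. So it contains $L$, which proves the claim.

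Since $G$ is non-abelian and $\bigcap_LN_L=\{e\}$, some $F_L$ is non-abelian. Hence, for large $C$, no two non-trivial normal subgroups of $F_C$, distinct or not, commute elementwise. Consequently $F_C$ has a unique minimal normal subgroup $M_C$, which is a direct product of non-abelian simple groups and has trivial centralizer. In particular, $F_C$ has no non-trivial solvable subnormal subgroup. Step 1 also shows that $|M_C|\to\infty$, because $|F_L|\geq[L:U]$.

Call $L$ \emph{admissible} if this description of $F_C$ holds for every $C\supseteq L$, and $L$ has a representation $\tau$ as in Lemma \ref{L:cusp}(i). By induction in stages, all large $L$ are admissible. The representations $\tau$ and $\Ind_L^C\tau$ are irreducible and have non-zero $U$-fixed vectors, so they factor through $F_L$ and $F_C$. In particular,
\begin{equation}\label{E:large}
|F_C|\geq[C:L]^2\qquad(L\text{ admissible},\ C\supseteq L).
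\end{equation}

\medskip
\emph{Step 2. Let $L$ be admissible. For large $C$, exactly one simple factor $T$ of $M_C$ satisfies $q_L(T\cap\overline L)\neq1$.}

By Step 1, each $q_L(T\cap\overline L)$ is normal in $F_L$, so it contains $M_L$ if it is non-trivial. Distinct factors commute, and this gives uniqueness.

For existence, write $M_C=T_1\times\dots\times T_k$ and suppose that $q_L(T_i\cap\overline L)=1$ for all $i$. Let $\theta=\Ind_L^C\tau$, and let $\xi$ be a unit vector in the copy of $\tau$ inside $\theta$. For $Y\leq F_C$, let $\xi^Y$ be the projection of $\xi$ onto the $Y$-fixed vectors. Averaging over $Y$ gives
\begin{equation}\label{E:proj}
\|\xi^Y\|^2=[Y:Y\cap\overline L]^{-1}\qquad\text{if }q_L(Y\cap\overline L)=1 .
\end{equation}

Put $Y_i=\prod_{j\neq i}T_j$. The commutator argument behind J\'onsson's lemma shows that $q_L(Y_i\cap\overline L)=1$ for some $i$. Indeed, otherwise all these images contain the perfect group $M_L$. Taking iterated commutators, so does the image of $Y_1\cap\dots\cap Y_k\cap\overline L=1$, which is absurd.

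Let $\mathcal H_i$ be the space of $Y_i$-fixed vectors of $\theta$. By \eqref{E:proj}, some $\mathcal H_i$ is non-zero. The sum of the $\mathcal H_i$ is $F_C$-invariant, so it is the whole space. Since $\tau$ is necessarily non-trivial, Step 1 shows that the normal subgroup $M_C$ acts non-trivially in $\theta$, and hence fixes no non-zero vector. So the $\mathcal H_i$ are mutually orthogonal, and if $\xi=\sum\xi_i$ with $\xi_i\in\mathcal H_i$, then $\xi^{T_i}=\xi-\xi_i$.

If $T_i\not\leq\overline L$, then $[T_i:T_i\cap\overline L]\geq5$, and \eqref{E:proj} gives $\|\xi_i\|^2\geq\frac45$. Thus all but at most one of the $T_i$ lie in $\overline L$. It follows that $M_C\cap\overline L=\prod_i(T_i\cap\overline L)$ is killed by $q_L$, contrary to Step 1.

\medskip
\emph{Step 3. Every admissible $L$ is contained in some $P$ for which $F_P$ is almost simple.}

Take $C$ and $T$ as in Step 2. By uniqueness, $\overline L$ normalizes $T$. Let $P$ be the preimage of $T\overline L$. Then $q_P(T)$ is normal in $F_P$, and it is non-trivial because $N_P\subseteq N_L$. So $M_P=q_P(T)$ is simple, as claimed.

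Now fix an admissible $L_0$. Then fix an admissible $L\supseteq L_0$ such that $F_L$ is almost simple, $|M_L|$ exceeds the constant $c$ of Lemma \ref{L:finite}, and Step 2 applies to $L_0$ and every $C\supseteq L$. Let $T_C$ be the factor of $M_C$ that it provides. The subgroup $q_L(T_C\cap\overline L)$ is non-trivial and subnormal in $F_L$, so it contains $M_L$. No other factor of $M_C$ can have this property. Hence, for every $C\supseteq L$, the group $L$ normalizes $T_C$, and $|T_C|>c$.

\medskip
\emph{Step 4. The following hold for every $C\supseteq L$.}
\begin{enumerate}
\item[(A)] \emph{If $T_C\cong\Alt(\Omega)$, and $L$ acts on $\Omega$ through $\Aut T_C=\Sym(\Omega)$, then some subset of $\Omega$ is $N_L$-invariant but not $L$-invariant.}
\item[(B)] \emph{If $T_C$ is of Lie type in characteristic $p$, then $N_L$ normalizes a $p$-subgroup of $T_C$ whose $L$-conjugates do not generate a $p$-group.}
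\end{enumerate}

We use induction on $[C:L]$. If $C=L$, then $N_L$ acts trivially, and we take a point in (A) and a Sylow $p$-subgroup in (B). If $T_C\overline L\neq F_C$, let $P$ be the preimage of $T_C\overline L$. As in Step 3, $q_P$ is an $L$-equivariant isomorphism of $T_C$ onto $M_P=T_P$, and the inductive hypothesis applies.

So assume that $C\neq L$ and $F_C=T_C\overline L$. Then $F_C$ is almost simple with socle $T_C$. Let $P$ be a maximal subgroup of $C$ containing $L$. We have $T_C\not\leq\overline P$, and $|\overline P|^2\geq|F_C|$ by \eqref{E:large}. Thus Lemma \ref{L:finite} applies to $\overline P$.

In case (A), let $\Delta_1,\dots,\Delta_b$ be the two orbits, or the blocks, of $\overline P$, and put $Y=\prod_i\Alt(\Delta_i)$. If $q_P(Y)\neq1$, then $q_P(Y)\supseteq M_P$, so $T_P$ is the isomorphic image of exactly one $\Alt(\Delta_i)$. This $\Delta_i$ is $L$-invariant, and by induction it contains the required subset. Suppose instead that $q_P(Y)=1$. The kernel of the action of $\overline P$ on $\{\Delta_1,\dots,\Delta_b\}$ is an extension of $Y$ by a $2$-group, so it too is killed by $q_P$. Hence the $\Delta_i$ are blocks, and $T_P$ is the alternating group on the set of blocks. Induction gives a set of blocks, and we take their union.

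In case (B), let $R\leq E$ be the normal subgroups of $\overline P$ from Lemma \ref{L:finite}(ii). We have $q_P(R)=1$. Since $|T_P|>c$, we have $q_P(E)\neq1$, and so $q_P(E)\supseteq M_P$. Therefore $T_P$ is the image of exactly one component $E_1/R$ of $E/R$. In particular, $T_P$ is of Lie type in characteristic $p$, and $L$ normalizes $E_1$. Let $Q\leq T_P$ be given by induction, and let $\widetilde Q$ be its preimage in $E_1$. The group $\widetilde Q/R$ is a central extension of $Q$, hence nilpotent. So $\widetilde Q$ has a unique Sylow $p$-subgroup. This subgroup is normalized by $N_L$ and maps onto $Q$, so it satisfies (B).

\medskip
\emph{Step 5. Conclusion.}

Apply Lemma \ref{L:cusp}(ii) to $N_L\subseteq L$. We obtain $K\supseteq L$ which contains every compact open subgroup that contains $N_L$ but not $L$. By Step 3 and \eqref{E:core}, we can choose
\[
K\subsetneq K'\subsetneq K''\subsetneq C
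\]
so that $F_C$ is almost simple and its socle $T=T_C$ is not contained in $\overline K$.

Suppose that $T=\Alt(\Omega)$. The stabilizer in $C$ of the subset in (A) lies in $K$. But in $\Alt(\Omega)$ or $\Sym(\Omega)$, at most one subgroup lies strictly between the stabilizer of a subset and the whole group, namely the stabilizer of a partition into two halves. The groups $\overline{K'}$ and $\overline{K''}$ contradict this.

Suppose that $T$ is of Lie type in characteristic $p$, and take $Q$ as in (B). Replacing $Q$ repeatedly by $O_p(N_T(Q))$, we may assume that $Q=O_p(N_T(Q))$. By the Borel--Tits theorem \cite[Section 3.1]{GLS}, $\Pi=N_T(Q)$ is then a parabolic subgroup of $T$. It is normalized by $N_L$. It is not normalized by $L$, because $Q=O_p(\Pi)$. So its normalizer in $C$ lies in $K$, and
\[
\Pi\leq\Pi_1:=T\cap\overline K .
\]
Note that $L$ normalizes $\Pi_1$. The subgroups of $T$ containing a parabolic subgroup form a Boolean lattice. Let $\Pi_2$ be the unique complement of $\Pi_1$ in the lattice above $\Pi$. By uniqueness, $N_L$ normalizes $\Pi_2$. The group $L$ does not, since $\Pi_1\cap\Pi_2=\Pi$. Hence $\Pi_2\leq\overline K$ as well, and $T=\la\Pi_1,\Pi_2\ra\leq\overline K$. This is a contradiction.
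\end{proof}

\subsection{Operator projectivity of $B(G)$ and $B_r(G)$}

We can now prove the main result. The equivalence of (i) and (iii) is \cite[Theorem 4.6]{FLS}.

\begin{thm}\label{T:main}
For a locally compact group $G$, the following are equivalent.
\begin{enumerate}
\item[(i)] $B(G)$ is operator projective over $A(G)$.
\item[(ii)] $B_r(G)$ is operator projective over $A(G)$.
\item[(iii)] $B(G)=A(G)+\C1$.
\item[(iv)] $G$ is mixing.
\item[(v)] Either $G$ is compact, or $G$ is minimally almost periodic, its proper open subgroups are compact, and its compact normal subgroups have dense union.
\end{enumerate}
There are non-compact groups satisfying these conditions.
\end{thm}

\begin{proof}
If $G$ is compact, then $B(G)=B_r(G)=A(G)$, we may take $\rho(u)=u\otimes1$, and all five conditions hold. Let $G$ be non-compact.

Let $X$ be $B(G)$ or $B_r(G)$, let $\phi\in X^*_s$, and choose $u\in A(G)$ with $u(s)=1$. For $x\in X$ we have $ux\in A(G)$, so
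\[
\phi(x)=\phi(u^2x)=\phi((ux)\cdot u)=x(s)\phi(u).
\]
Thus $\dim X_s^*\leq1$. If $X$ is operator projective, Proposition \ref{P:rank} gives $\dim B_r(G)/A(G)\leq1$, and (iii) follows from Lemma \ref{L:codim}. Conversely, if (iii) holds, then $G$ is amenable and $B_r(G)=B(G)$ is completely isomorphic to the free module $A(G)_+$. So (i), (ii) and (iii) are equivalent.

Assume (iii). The first two properties in (v) come from Lemma \ref{L:basic}. Let $N$ be the closure of the union of the compact normal subgroups. If $N\neq G$, then $N$ is compact by Lemma \ref{L:basic}(ii). The group $G/N$ is then non-compact, satisfies \eqref{star}, and has no non-trivial compact normal subgroup. This contradicts Proposition \ref{P:normal}, so (v) holds.

Finally, (v) implies (iv) by Proposition \ref{P:structure-mixing}, and (iv) implies (iii) by Proposition \ref{P:mixing-star}. The last assertion is Example \ref{E:example}.
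\end{proof}

\begin{cor}
Let $n\geq1$. Then $\dim B(G)/A(G)=n$ if and only if $G$ has a non-compact mixing open subgroup of index $n$. Every $n$ occurs.
\end{cor}

\begin{proof}
Necessity follows from Lemma \ref{L:codim} and Theorem \ref{T:main}. If $G_0$ is open of index $n$, then $B(G)$ and $A(G)$ are direct sums of $n$ translates of $B(G_0)$ and $A(G_0)$, which gives sufficiency. For the last claim, take the product of the group in Example \ref{E:example} with $\mathbb Z/n$.
\end{proof}

\section{The group $C^*$-algebras, $L^p(G)$, and the dual modules}\label{S:other}

\subsection{Non-discrete groups}

Apart from the case of $L^\infty(G)$, the following is proved in \cite{FLS}. One argument covers all the cases.

\begin{prop}\label{P:nondiscrete}
If $G$ is not discrete, then none of $C^*(G)$, $C^*_r(G)$, $C^*_\delta(G)$, $UCB(\widehat G)$, $VN(G)$, $A(G)^{**}$, $UCB(\widehat G)^*$ and $L^p(G)$ $(1\leq p\leq\infty)$ is operator projective.
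\end{prop}

\begin{proof}
In each case we give $x$ and $E$ which satisfy the hypothesis of Proposition \ref{P:support}, although $A(G)\cdot x\neq0$.

Let $H$ be an open $\sigma$-compact subgroup. It has neighbourhoods of $e$ of arbitrarily small measure, so it has a compact normal null subgroup $N$ with $H/N$ second countable. Some countable union of cosets of $N$ is dense in $H$. Its complement in $H$ contains a compact set $E$ of positive measure, and $E$ is nowhere dense. For $L^p(G)$, $C^*(G)$ and $C^*_r(G)$, take $x=1_E$.

In the other cases take $E=\{e\}$. For $C^*_\delta(G)$, $UCB(\widehat G)$ and $VN(G)$, let $x=\lambda(e)$. For $A(G)^{**}$, let $x$ be a weak$^*$ cluster point of normalized positive definite functions in $A(G)$ whose supports shrink to $e$. Then $\la u\cdot x,\lambda(e)\ra=u(e)$. For $UCB(\widehat G)^*$, use the restriction of this functional.
\end{proof}

\subsection{Operator projectivity of the group $C^*$-algebras and $L^p(G)$}

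\begin{thm}\label{T:amenable}
Let $X$ be one of $C^*(G)$, $C^*_r(G)$, $C^*_\delta(G)$, $UCB(\widehat G)$ and $L^p(G)$ $(1<p<\infty)$. Then $X$ is operator projective over $A(G)$ if and only if $G$ is discrete and amenable.
\end{thm}

\begin{proof}
These modules are essential, which gives sufficiency, as in \cite{FLS}. Suppose that $X$ is operator projective. Then $G$ is discrete by Proposition \ref{P:nondiscrete}, and three cases remain. In each we use Proposition \ref{P:mult}, with $e_s$ the canonical image of $s$ in $X$.

For $X=C^*_r(G)$, take $T$ to be the inclusion into $VN(G)$. We obtain $1\in B_r(G)$, so $G$ is amenable.

For $X=C^*(G)$, let $f$ be a completely bounded multiplier of $A(G)$. Take $T$ to be the quotient map onto $C^*_r(G)$ followed by $\lambda(s)\mapsto f(s)\lambda(s)$. We obtain $f\in B(G)$. By Bo\.zejko's theorem \cite{Bo}, a discrete group whose completely bounded multipliers all lie in $B(G)$ is amenable.

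For $X=\ell^p(G)$, let $\mu$ be a finitely supported probability measure. For $0\leq\operatorname{Re}z\leq1$ put
\[
T_zx=\sum_{s\in\operatorname{supp}\mu}\mu(s)^{1-z}x(s)\lambda(s).
\]
If $\operatorname{Re}z=1$, then $T_z$ is a complete contraction on $\ell^1(G)$, which has the maximal operator space structure. If $\operatorname{Re}z=0$, then for contractions $a_s\in M_n$ and $\xi\in\ell^2(G,\C^n)$ we have
\[
\Big\|\sum_s\mu(s)^{1-z}a_s\xi(s^{-1}t)\Big\|\leq\sum_s\mu(s)\|\xi(s^{-1}t)\|\qquad(t\in G).
\]
So $T_z$ has cb-norm at most $\|\lambda(\mu)\|$ on $\ell^\infty(G)$. Let $p'$ be conjugate to $p$. Stein interpolation at each matrix level gives
\[
\|T_{1/p}:\ell^p(G)\to VN(G)\|_{cb}\leq\|\lambda(\mu)\|^{1/p'} .
\]
The function $f=\mu^{1/p'}$ has norm one in $X^*=\ell^{p'}(G)$, so Proposition \ref{P:mult} yields $\|\lambda(\mu)\|\geq\|\rho\|^{-p'}$. Applying this to the convolution powers of a symmetric $\mu$ gives $\|\lambda(\mu)\|=1$. By Kesten's criterion, $G$ is amenable.
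\end{proof}

\subsection{Operator projectivity of the dual modules}

\begin{thm}\label{T:finite}
Let $X$ be one of $VN(G)$, $L^\infty(G)$, $A(G)^{**}$ and $UCB(\widehat G)^*$. Then $X$ is operator projective over $A(G)$ if and only if $G$ is finite.
\end{thm}

\begin{proof}
For finite $G$ the modules are essential, hence operator projective. By Proposition \ref{P:nondiscrete}, it remains to exclude infinite discrete groups. For these, $\delta_s\cdot X$ is one-dimensional, so $\dim X^*_s\leq1$. The closed span of $A(G)\cdot X$ is $C^*_r(G)$, $c_0(G)$, $A(G)$ and $A(G)$, respectively. By Proposition \ref{P:rank}, it suffices to show that its codimension exceeds one.

This is clear for $\ell^\infty(G)$. For $VN(G)$, take a countably infinite subgroup $H$. Then $VN(H)$ is not norm separable, while $VN(H)\cap C^*_r(G)=C^*_r(H)$ is.

Finally, restriction maps $A(G)^{**}$ onto $UCB(\widehat G)^*=B_r(G)$ and fixes $A(G)$. So it is enough to rule out $\dim B_r(G)/A(G)\leq1$. In that case $G$ would satisfy \eqref{star}, by Lemma \ref{L:codim}. Lemma \ref{L:cusp}(i) would then give a finite subgroup $L$ such that $[C:L]^2\leq|C|$ for arbitrarily large finite subgroups $C$, which is impossible.
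\end{proof}

\section{Summary of the results}

The table lists the resulting characterizations, each valid for all locally compact groups. The row for $L^1(G)$, which was already settled in \cite{FLS}, is included for comparison.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{5.6cm}|p{3.6cm}|l|}
\hline
Module & Operator projective if and only if $G$ is & Reference\\
\hline
$B(G)$, $B_r(G)$ & mixing & Theorem \ref{T:main}\\
\hline
$C^*(G)$, $C^*_r(G)$, $C^*_\delta(G)$, $UCB(\widehat G)$ & discrete and amenable & Theorem \ref{T:amenable}\\
\hline
$L^p(G)$, $1<p<\infty$ & discrete and amenable & Theorem \ref{T:amenable}\\
\hline
$L^1(G)$ & discrete & \cite{FLS}\\
\hline
$VN(G)$, $L^\infty(G)$, $A(G)^{**}$, $UCB(\widehat G)^*$ & finite & Theorem \ref{T:finite}\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{AGW} E. Akin, E. Glasner and B. Weiss, Generically there is but one self homeomorphism of the Cantor set, Trans. Amer. Math. Soc. \textbf{360} (2008), 3613--3630.

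\bibitem{AB} S. H. Alavi and T. C. Burness, Large subgroups of simple groups, J. Algebra \textbf{421} (2015), 187--233.

\bibitem{Ars} G. Arsac, Sur l'espace de Banach engendr\'e par les coefficients d'une repr\'esentation unitaire, Publ. D\'ep. Math. (Lyon) \textbf{13} (1976), 1--101.

\bibitem{BKLS} M. B. Bekka, E. Kaniuth, A. T. Lau and G. Schlichting, Weak$^*$-closedness of subspaces of Fourier--Stieltjes algebras and weak$^*$-continuity of the restriction map, Trans. Amer. Math. Soc. \textbf{350} (1998), 2277--2296.

\bibitem{Bo} M. Bo\.zejko, Positive definite bounded matrices and a characterization of amenable groups, Proc. Amer. Math. Soc. \textbf{95} (1985), 357--360.

\bibitem{CT} J. Crann and Z. Tanko, On the operator homology of the Fourier algebra and its $cb$-multiplier completion, J. Funct. Anal. \textbf{273} (2017), 2521--2545.

\bibitem{DP} H. G. Dales and M. E. Polyakov, Homological properties of modules over group algebras, Proc. London Math. Soc. (3) \textbf{89} (2004), 390--426.

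\bibitem{Daws} M. Daws, Representing multipliers of the Fourier algebra on non-commutative $L^p$ spaces, Canad. J. Math. \textbf{63} (2011), 798--825.

\bibitem{Di} J. Dixmier, $C^*$-algebras, North-Holland, Amsterdam, 1977.

\bibitem{Ey} P. Eymard, L'alg\`ebre de Fourier d'un groupe localement compact, Bull. Soc. Math. France \textbf{92} (1964), 181--236.

\bibitem{FLS} B. E. Forrest, H. H. Lee and E. Samei, Projectivity of modules over Fourier algebras, Proc. London Math. Soc. (3) \textbf{102} (2011), 697--730. Numbering refers to arXiv:0807.4361.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, The classification of the finite simple groups, Number 3, Amer. Math. Soc., Providence, RI, 1998.

\bibitem{John} B. E. Johnson, Cohomology in Banach algebras, Mem. Amer. Math. Soc. \textbf{127} (1972).

\bibitem{KL} P. Kleidman and M. Liebeck, The subgroup structure of the finite classical groups, London Math. Soc. Lecture Note Ser. 129, Cambridge University Press, 1990.

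\bibitem{KPV} D. Kyed, H. D. Petersen and S. Vaes, $L^2$-Betti numbers of locally compact groups and their cross section equivalence relations, Trans. Amer. Math. Soc. \textbf{367} (2015), 4917--4956.

\bibitem{LP} M. J. Larsen and R. Pink, Finite subgroups of algebraic groups, J. Amer. Math. Soc. \textbf{24} (2011), 1105--1158.

\bibitem{Li} M. W. Liebeck, On the orders of maximal subgroups of the finite classical groups, Proc. London Math. Soc. (3) \textbf{50} (1985), 426--446.

\bibitem{Ne} C. Nebbia, Classification of all irreducible unitary representations of the stabilizer of the horicycles of a tree, Israel J. Math. \textbf{70} (1990), 343--351.

\bibitem{Ol} G. I. Ol'shanskii, Classification of irreducible representations of groups of automorphisms of Bruhat--Tits trees, Funktsional. Anal. i Prilozhen. \textbf{11} (1977), no. 1, 32--42.

\bibitem{Pat} A. L. T. Paterson, The class of locally compact groups $G$ for which $C^*(G)$ is amenable, Harmonic analysis (Luxembourg, 1987), Lecture Notes in Math. 1359, Springer, 1988, 226--237.

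\bibitem{PS} C. E. Praeger and J. Saxl, On the orders of primitive permutation groups, Bull. London Math. Soc. \textbf{12} (1980), 303--307.

\bibitem{Ru} Z.-J. Ruan, The operator amenability of $A(G)$, Amer. J. Math. \textbf{117} (1995), 1449--1474.

\bibitem{RS} V. Runde and N. Spronk, Operator amenability of Fourier--Stieltjes algebras, II, Bull. London Math. Soc. \textbf{39} (2007), 194--202.

\bibitem{Sh} Y. Shalom, Rigidity of commensurators and irreducible lattices, Invent. Math. \textbf{141} (2000), 1--54.

\bibitem{W} P. J. Wood, The operator biprojectivity of the Fourier algebra, Canad. J. Math. \textbf{54} (2002), 1100--1120.

\end{thebibliography}

\end{document}
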